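\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newenvironment{pf}{\noindent{\it Proof:}\ \ }{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1}\ }

\begin{document}
\begin{center}
{\Large Explicit lattices with exponentially many\\[2pt]
shortest vectors in the $\ell_p$ norms with $p>2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract:} Let $p>2$ and $\eps>0$. We consider lattices in
$\Z^n$ whose nonzero vectors all satisfy $\|x\|_p^p\geq(1/2-\eps)n$, and
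we ask how many vectors of $\{0,1\}^n$ they can contain. We show that the
number can be exponential in $n$, and we construct such lattices in
deterministic polynomial time. This gives explicit lattices with
exponential kissing number in the $\ell_p$ norm. Bennett, Hhan, Li and
Stephens-Davidowitz obtained exponential kissing number by a random
construction, while their explicit bound is $e^{\Omega(n^{1/4}\log n)}$.
We also find the threshold for local density. A ball whose radius is
$\alpha$ times the minimum distance can contain exponentially many lattice
points if $\alpha>2^{1/p-1}$, and only boundedly many if
$\alpha<2^{1/p-1}$.\\

\noindent{\bf MSC-class:} 11H31; 11H71 (primary); 52C17; 94B27}
\end{minipage}
\end{center}

\section{Introduction}
All lattices in this paper are subgroups of $\Z^n$ of rank $n$. For a
lattice $L$ we write $\lambda_p(L)$ for the least $\ell_p$ norm of a
nonzero vector. The number of vectors of this norm is the kissing number
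$\kappa_p(L)$. A family $L_n\subseteq\Z^n$ is called explicit if a
deterministic algorithm produces a basis of $L_n$ in time polynomial in
$n$. The kissing number is at most $3^n$, and a classical problem on
sphere packings is to decide whether it can grow exponentially. A related
problem is to place many lattice points in a ball of radius
$\alpha\lambda_p(L)$ with $\alpha$ small. Such locally dense lattices
underlie many hardness proofs for the shortest vector
problem~\cite{Mic,AS,BPT,Wan}.

Binary linear codes with exponentially many words of minimum weight were
found by Ashikhmin, Barg and Vl\u{a}du\c{t}~\cite{ABV}, but the attempts to
carry this over to lattices turned out to be invalid~\cite{BGS}. For $p=2$
Laarhoven and Kominers~\cite{LK} reached $e^{(2-o(1))\sqrt n}$. Bennett,
Hhan, Li and Stephens-Davidowitz~\cite{BHLS} obtained
$e^{(1-o(1))\sqrt n}$ for all $p\geq1$ and $2^{\Omega(n)}$ for all $p>2$.
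Their exponential bound comes from passing to a random sublattice, as
in~\cite{Khot,AS}. They raise the problem of finding deterministic
constructions, and from the work of Wan~\cite{Wan} they derive an explicit
family with kissing number $e^{\Omega(n^{1/4}\log n)}$.

We solve this problem for all $p>2$. For every $\eps>0$ we construct an
explicit family with
$$\lambda_p(L_n)^p\geq(1/2-\eps)n\qquad\mbox{and}\qquad
\#(L_n\cap\{0,1\}^n)\geq2^{cn},$$
where $c=c(p,\eps)>0$. Explicit lattices with exponential kissing number
follow easily. The constant $1/2$ is best possible, and we obtain
$2^{1/p-1}$ as the exact threshold of $\alpha$ for exponential local
density. We know of no earlier construction, random or not, which reaches
this threshold.

The starting point is to replace each symbol of a codeword by its indicator
vector and to apply a Hadamard matrix. Hadamard matrices serve a similar
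purpose in~\cite{HS,BHLS}. Two kinds of congruences then exclude the short
vectors. Those of the first kind place certain power sums in powers of an
algebraic geometry code, and every codeword satisfies them. Power sums of
indicator encodings also occur in the reduction of~\cite{OAI}, and the
lifting of such codes to Witt vectors goes back to Voloch and
Walker~\cite{VW}. The main new point is that, by Kneser's theorem for
codes~\cite{MZ}, a sparse block which escapes these congruences has its
support in a subspace of small dimension. Few congruences of a second kind
are therefore needed to remove what is left, and the footprint bound shows
that exponentially many codewords satisfy them.

Section~\ref{seccons} contains the construction and the proof of the main
theorem. The lemmas that it uses are proved in Section~\ref{secaux}. We
turn to kissing numbers in Section~\ref{seckiss} and to local density in
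Section~\ref{secdense}. Section~\ref{secend} describes what remains open.

\section{The construction}\label{seccons}
We use the following notation. Let $q$ be a power of $2$ and let
$V=\F_q^{\mu}$. Write $\#V=2^k$, and identify $V$ with $\F_2^k$ by means of
a basis over $\F_2$. For $z\in\Z^V$ define $\widehat z\in\Z^V$ and $w(z)$ by
$$\widehat z_b=\sum_{a\in V}(-1)^{a\cdot b}z_a,\qquad
w(z)=2^{-k}\|\widehat z\,\|_p^p,$$
where $a\cdot b$ is the dot product of $\F_2^k$. For a linear code
$C\subseteq\F_q^N$ we let $C^e$ be the span of the componentwise products
of $e$ words of $C$. If $C$ contains the all-one word $\one$ then
$C\subseteq C^2\subseteq\cdots$.

\begin{Definition}
Let $t\geq0$. A set $S\subseteq V$ is $t$-null if $\sum_{a\in S}F(a)=0$ for
every $F\in\F_q[X_1,\ldots,X_\mu]$ of degree at most $t$.
\end{Definition}
In particular, the $0$-null sets are the sets of even size.

\begin{Theorem}\label{main}
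Let $p>2$ and $0<\eps<1/2$. There are a constant $c>0$ and an explicit
family of lattices $L_n\subseteq\Z^n$, defined for all large $n$, such that
$$\lambda_p(L_n)^p\geq(1/2-\eps)n\qquad\mbox{and}\qquad
\#(L_n\cap\{0,1\}^n)\geq2^{cn}.$$
\end{Theorem}

\begin{pf}
For an integer vector $\|x\|_p^p$ is nondecreasing in $p$, so we may assume
that $p$ is rational. Fix $0<\eta<1$ such that
$$\theta=(1-\eta)p/2-1>0.$$
The construction has two parameters, $h=2^J$ and $\mu$. They will be chosen
in Step~4 as functions of $p$ and $\eps$.

\step{Step 1. The ingredients.}
Lemma~\ref{lemag} gives a power $q$ of $2$, depending only on $h$ and
$\eps$, and codes $C\subseteq\F_q^N$ whose lengths form a geometric
progression with ratio $\sqrt q$. They satisfy $\one\in C$ and
$\dim C\geq\eps N/(2h)$, and a nonzero word of $C^h$ has at most $\eps N$
zeros. For integers $j\geq0$ and $i\geq1$ put
$$t_j=\lfloor2^{J-j}\rfloor,\qquad
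d_{j,i}=\lfloor2^{p-1}\,2^{-(2j+i-1)p/2}N\rfloor.$$
Let $I$ be the set of pairs $(j,i)$ with $i\leq k$, $i+j>J$ and
$d_{j,i}\geq1$. For every $(j,i)\in I$ we choose two objects.

The first is a set $\Phi_{j,i}$ of polynomial functions
$\F_2^k\rightarrow\F_2$ of degree at most $i$ which vanish at $0$. It is
such that every nonempty $t_j$-null set $S$ with $\#S\leq2^i$ satisfies
$\sum_{a\in S}\varphi(a)=1$ for some $\varphi\in\Phi_{j,i}$. By
Lemma~\ref{lemtest} we can achieve
\begin{equation}\label{eqphi}
\#\Phi_{j,i}\leq
\begin{cases}
5k\,2^{i+j}/h&\mbox{if $j>J$ or $2^i\leq\mu$,}\\
2k\,2^{i}&\mbox{otherwise.}
\end{cases}
\end{equation}
The second is a binary matrix $H_{j,i}$ with $N$ columns whose kernel
contains no nonzero word of weight at most $d_{j,i}$. By
Lemma~\ref{lemcheck} we can find one whose number of rows is at most
\begin{equation}\label{eqrows}
K_1\,2^{-(1+\theta)(2j+i)}N,
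\end{equation}
where $K_1$ depends only on $p$ and $\eta$.

We also need the additive group $W_{j+1}(\F_q^N)=W_{j+1}(\F_q)^N$ of Witt
vectors $(c_0,\ldots,c_j)$ with $c_l\in\F_q^N$. The following facts are
standard~\cite[Ch.~II, \S6]{Serre}.
\begin{itemize}
\item[(a)] Component $l$ of a sum is an integer polynomial in the components
of the two terms. This polynomial is homogeneous of degree $2^l$ when each
component with index $s$ is given degree $2^s$.
\item[(b)] On the vectors with $c_0=\cdots=c_{l-1}=0$ the component $c_l$ is
additive.
\item[(c)] $2\cdot(c_0,\ldots,c_j)=(0,c_0^2,\ldots,c_{j-1}^2)$.
\end{itemize}
Write $[y]=(y,0,\ldots,0)$. For $0\leq j\leq J$ the finite set
$$B_j=\{(c_0,\ldots,c_j)\mid c_l\in C^{2^lt_j}\mbox{ for }0\leq l\leq j\}$$
is closed under addition by (a), and so it is a subgroup. The last
component of each of its elements lies in $C^h$.

\step{Step 2. The lattice.}
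We write the elements of $(\Z^V)^N$ as $x=(x_1,\ldots,x_N)$ with blocks
$x_P=(x_{P,a})_{a\in V}$. Let $M$ be the group of all $x$ which satisfy the
following three conditions. For every $P$,
\begin{equation}\label{c1}
\sum_{a\in V}x_{P,a}\equiv0\pmod{4N}.
\end{equation}
For $0\leq j\leq J$ and every monomial $G$ in $X_1,\ldots,X_\mu$ of degree
at most $t_j$,
\begin{equation}\label{c2}
\Big(\sum_{a\in V}x_{P,a}\,[G(a)]\Big)_{P=1,\ldots,N}\in B_j.
\end{equation}
For $(j,i)\in I$, every $\varphi\in\Phi_{j,i}$ and the support $T$ of every
row of $H_{j,i}$,
\begin{equation}\label{c3}
\sum_{P\in T}\ \sum_{a:\,\varphi(a)=1}x_{P,a}\equiv0\pmod{2^{j+1}}.
\end{equation}
The group $M$ has finite index, and by~(\ref{c1}) all entries of
$\widehat{x_P}$ are even. Hence
$$L=\{\tfrac12(\widehat{x_1},\ldots,\widehat{x_N})\mid x\in M\}$$
is a lattice in $\Z^{n'}$, where $n'=2^kN$.

This lattice is explicit. Bases of the powers of $C$ are found by linear
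algebra. By (b), the group $B_j$ is generated by the Witt vectors with a
single nonzero component $c_l$ taken from an $\F_2$-basis of $C^{2^lt_j}$.
The groups $W_{j+1}(\F_q)$ with $j\leq J$ have constant size, and the
$\Phi_{j,i}$ are found by a search of constant size. The set $I$ has
$O(\log N)$ elements, and all moduli are polynomial in $N$. A basis of $M$,
and hence of $L$, is now obtained in polynomial time from a Hermite normal
form~\cite{KB}.

\step{Step 3. The minimum distance.}
We show that every nonzero $x\in M$ satisfies
\begin{equation}\label{eqdist}
\sum_{P=1}^Nw(x_P)\geq(1-\eps)2^{p-1}N.
\end{equation}
This is the same as $\lambda_p(L)^p\geq(1-\eps)n'/2$.

Suppose that $x\neq0$ violates~(\ref{eqdist}). Lemma~\ref{lemhad} gives
$$\Big|\sum_ax_{P,a}\Big|\leq\|x_P\|_2^2\leq w(x_P)^{2/p}<4N,$$
so by~(\ref{c1}) every block has sum zero. By the same lemma every nonzero
block has $w(x_P)\geq2^{p-1}$. Therefore more than $\eps N$ blocks are
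zero.

Write $x=2^jy$ with $y$ an integer vector having an odd entry, and let
$$S_P=\{a\in V\mid y_{P,a}\mbox{ is odd}\}.$$
These sets have even size, and they are not all empty. We claim that they
are $t_j$-null. For $j>J$ there is nothing more to prove. Let $j\leq J$,
let $G$ be a monomial of degree at most $t_j$, and put
$s_P=\sum_{a\in S_P}G(a)$. By (b) and (c),
$$\sum_ax_{P,a}[G(a)]=2^j\sum_ay_{P,a}[G(a)]=(0,\ldots,0,s_P^{2^j}).$$
Thus~(\ref{c2}) shows that $(s_P^{2^j})_P$ is a word of $C^h$. It has more
than $\eps N$ zeros, so it is the zero word. This proves the claim.

Let $i_0=\max\{J-j,0\}$. By Lemma~\ref{lemnull} every nonempty $S_P$ has at
least $t_j+2$ elements, which is more than $2^{i_0}$. Let $i_0<i\leq k$, and
assume that every nonempty $S_P$ has more than $2^{i-1}$ elements. For each
such $P$, Lemma~\ref{lemhad} gives
$$w(x_P)\geq(4^j\,\#S_P)^{p/2}\geq2^{(2j+i-1)p/2}.$$
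So the number of nonempty sets $S_P$ lies between $1$ and $d_{j,i}$. In
particular $(j,i)\in I$. For $\varphi\in\Phi_{j,i}$ consider the binary word
$(\sum_{a\in S_P}\varphi(a))_P$. Its weight is at most $d_{j,i}$, and
dividing~(\ref{c3}) by $2^j$ shows that it lies in the kernel of $H_{j,i}$.
Hence it is zero. By the choice of $\Phi_{j,i}$, every nonempty $S_P$ has
more than $2^i$ elements.

By induction every nonempty $S_P$ has more than $2^k=\#V$ elements. This
contradiction proves~(\ref{eqdist}).

\step{Step 4. The binary vectors.}
Let $\mathcal F$ be the set of maps $f:\{1,\ldots,N\}\rightarrow V$ whose
$\mu$ coordinate functions belong to $C$. It is a vector space over $\F_2$
of dimension
\begin{equation}\label{eqdim}
k\dim C\geq\frac{\eps kN}{2h}.
\end{equation}
For $f\in\mathcal F$ let $v(f)\in(\Z^V)^N$ have as its $P$th block the unit
vector at $f(P)$, and put $x(f)=v(0)-v(f)$. If $x(f)\in M$ then the
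corresponding vector of $L$ has the entries
$(1-(-1)^{f(P)\cdot b})/2\in\{0,1\}$. Different maps $f$ give different
vectors, so it suffices to count the $f$ with $x(f)\in M$.

Clearly every $x(f)$ satisfies~(\ref{c1}). For $v(f)$ the Witt vector
in~(\ref{c2}) is $(G\circ f,0,\ldots,0)$. It lies in $B_j$ because
$G\circ f\in C^{t_j}$. Hence every $x(f)$ satisfies~(\ref{c2}).

As $\varphi(0)=0$, condition~(\ref{c3}) for $x(f)$ says that $2^{j+1}$
divides the number $\nu$ of ones among the bits $\varphi(f(P))$, $P\in T$.
By Lucas' theorem this holds if and only if $\binom{\nu}{2^l}$ is even for
$l=0,\ldots,j$. Modulo $2$ this binomial coefficient is the elementary
symmetric function $e_{2^l}$ of the bits. Each bit is a polynomial of degree
at most $i$ on $\mathcal F$. So the indicator function of the condition is
the polynomial $\prod_{l=0}^j(1+e_{2^l})$, of degree at most $i2^{j+1}$.

The product of all these polynomials is the indicator function of
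$\{f\mid x(f)\in M\}$. We estimate its degree $D$. Put $m=2j+i$.
By~(\ref{eqphi}) and~(\ref{eqrows}) the pair $(j,i)$ contributes at most
$$10K_1kN\,m\,2^{-\theta m}/h\qquad\mbox{or}\qquad
4K_1kN\,m\,2^{-\theta m},$$
according to the two cases of~(\ref{eqphi}). We always have $2^m>h$, and in
the second case we have $2^m>\mu$. At most $m$ pairs have a given value of
$m$. Consequently
\begin{equation}\label{eqdeg}
D\leq10K_1kN\Big(\frac{R(h)}{h}+R(\mu)\Big),\qquad\mbox{where }\
R(y)=\sum_{m:\,2^m>y}m^22^{-\theta m}.
\end{equation}
Since $\theta>0$, we have $R(y)\rightarrow0$ as $y\rightarrow\infty$. Now
choose $h$ with $10K_1R(h)\leq\eps/8$, and then choose $\mu$ with
$10K_1R(\mu)\leq\eps/(8h)$. This gives $D\leq\eps kN/(4h)$. The indicator
function does not vanish at $f=0$. From~(\ref{eqdim}) and
Lemma~\ref{lemfoot} we conclude that
$$\#(L\cap\{0,1\}^{n'})\geq2^{\eps kN/(4h)}.$$

\step{Step 5. Arbitrary dimensions.}
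Given a large $n$, take the largest available $N$ with
$n'=2^kN\leq\eps n$. Then $n'\geq\eps n/\sqrt q$. Let
$r=\lfloor n/n'\rfloor$, so that $rn'\geq(1-\eps)n$. Split a vector of
$\Z^n$ into parts $z_1,\ldots,z_r$ of length $n'$ and a remaining part
$z_0$. Define $L_n$ by the conditions
$$z_1\in L,\qquad z_1\equiv\cdots\equiv z_r\pmod{2n},\qquad
z_0\equiv0\pmod{2n}.$$
If $z\in L_n$ is nonzero and $\|z\|_p^p<n$, then all its entries are less
than $n$ in absolute value. Hence $z_1=\cdots=z_r$ and $z_0=0$, and so
$$\|z\|_p^p\geq r(1-\eps)n'/2\geq(1-\eps)^2n/2\geq(1/2-\eps)n.$$
Repeating the binary vectors of $L$ gives binary vectors of $L_n$. The
theorem follows with $c=\eps^2k/(2^{k+2}h\sqrt q)$.
\end{pf}

\section{Auxiliary results}\label{secaux}
We begin with the effect of the Hadamard matrix. The first inequality below
is also used in~\cite{BHLS}.

\begin{Lemma}\label{lemhad}
Let $p\geq2$ and $z\in\Z^V$. Then $w(z)\geq\|z\|_2^p$. If $z\neq0$ and
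$\sum_az_a=0$ then $w(z)\geq2^{p-1}$.
\end{Lemma}
\begin{pf}
The mean of the numbers $\widehat z_b^{\,2}$ is $\|z\|_2^2$, so the power
mean inequality gives the first assertion. If the entries of $z$ sum to
zero then $\|z\|_2^2$ is even. If it is at least $4$ then $w(z)\geq2^p$. If
it equals $2$ then $z$ is the difference of two unit vectors. In that case
half of the entries of $\widehat z$ are $\pm2$ and the others are zero.
\end{pf}

\begin{Lemma}\label{lemag}
Let $h\geq1$ be an integer and let $0<\eps<1$. Let $q=\ell^2$, where $\ell$
is a power of $2$ with $\ell-1\geq2h/\eps$. For every $N=(\ell-1)\ell^s$
with $s\geq1$ one can construct in polynomial time a code
$C\subseteq\F_q^N$ such that $\one\in C$, $\dim C\geq\eps N/(2h)$, and every
nonzero word of $C^h$ has at most $\eps N$ zeros.
\end{Lemma}
\begin{pf}
The $s$th function field in the tower of Garcia and Stichtenoth~\cite{GS}
over $\F_q$ has genus $g\leq\ell^s$. It has a rational place $P_\infty$, and
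$N$ further rational places lying over completely split places of the first
field. Put $\gamma=\lfloor\eps N/h\rfloor$, and let $C$ be the image of
$\mathcal L(\gamma P_\infty)$ under evaluation at these $N$ places. A
generator matrix can be computed in polynomial time~\cite{Shum}. Evaluation
is injective as $\gamma<N$, so
$$\dim C\geq\gamma+1-g\geq\frac{\eps N}{h}-\frac{N}{\ell-1}
\geq\frac{\eps N}{2h}.$$
The words of $C^h$ come from $\mathcal L(h\gamma P_\infty)$, and a nonzero
function in this space has at most $h\gamma\leq\eps N$ zeros.
\end{pf}

For a code $A\subseteq\F_q^S$ put
$\mathrm{St}(A)=\{z\in\F_q^S\mid zA\subseteq A\}$, products being
componentwise. Kneser's theorem for codes, due to Mirandola and
Z\'emor~\cite{MZ}, states that
\begin{equation}\label{eqkneser}
\dim AA'\geq\dim A+\dim A'-\dim\mathrm{St}(AA').
\end{equation}
Here $AA'$ is the span of the products of a word of $A$ and a word of $A'$.
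We only use it for codes containing $\one$.

\begin{Lemma}\label{lemnull}
A nonempty $t$-null set $S$ has at least $t+2$ elements. If $t\geq1$ then
the $\F_q$-linear span of $S$ has dimension at most $2\,\#S/t$.
\end{Lemma}
\begin{pf}
If $\#S\leq t+1$ then some product of at most $t$ affine functions vanishes
at all points of $S$ except one. Its sum over $S$ is nonzero. This proves
the first assertion.

Let $A\subseteq\F_q^S$ consist of the restrictions of the affine functions.
The span of $S$ has dimension at most $\dim A$. The code $A^t$ consists of
the restrictions of the polynomials of degree at most $t$, so all its words
have sum zero. The set $\mathrm{St}(A^t)$ is a subalgebra of $\F_q^S$
containing $\one$. It therefore has as a basis the indicator functions of
the parts of a partition $S=S_1\cup\cdots\cup S_b$. Multiplication by these
functions preserves $A^t$, so every part is $t$-null. Hence
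$b\leq\#S/(t+2)$.

For $e\leq t$ we have $\mathrm{St}(A^e)\subseteq\mathrm{St}(A^t)$. Thus
(\ref{eqkneser}) gives $\dim A^e\geq\dim A^{e-1}+\dim A-b$ for
$2\leq e\leq t$. Adding these inequalities we get
$$t\dim A\leq\dim A^t+(t-1)b\leq2\,\#S,$$
as required.
\end{pf}

\begin{Lemma}\label{lemtest}
Let $i\geq1$ and $0\leq t<2^i$. There is a set $\Phi$ of polynomial
functions $\F_2^k\rightarrow\F_2$ of degree at most $i$, all vanishing at
$0$, such that every nonempty $t$-null set $S$ with $\#S\leq2^i$ satisfies
$\sum_{a\in S}\varphi(a)=1$ for some $\varphi\in\Phi$. One can take
$\#\Phi\leq2k\,2^i$. If $t\geq1$ and $2^i\leq\mu$, one can take
$\#\Phi\leq5k\,2^i/t$.
\end{Lemma}
\begin{pf}
Let $S$ be such a set. Choose a binary coordinate which is not constant on
$S$, keep the points where it takes its less frequent value, and repeat.
After at most $i$ steps one point is left. So some polynomial of degree at
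most $i$ has sum $1$ over $S$. As $\#S$ is even, we may drop its constant
term. Consequently a uniformly random polynomial function of degree at most
$i$ vanishing at $0$ has sum $1$ over $S$ with probability $1/2$. If there
are at most $2^e$ sets $S$, the union bound shows that
$\lfloor e\rfloor+1$ functions suffice.

Put $s=2^i$. Every $S$ is the set of entries of a list of $s$ points, so we
can always take $e=ks$. Now let $t\geq1$ and $s\leq\mu$, and put
$\rho=\lfloor2s/t\rfloor$. By Lemma~\ref{lemnull} the list is determined by
$\rho$ vectors of $V$ and $\rho s$ coefficients in $\F_q$. The number of
possibilities is at most $q^{\rho(\mu+s)}\leq2^{2\rho k}$. So we can take
$e=4ks/t$, and $e+1\leq5ks/t$.
\end{pf}

The next lemma uses the hypergraph codes of Bilu and Hoory~\cite{BH}. We
include a proof because we need a bound that is uniform in $d$.

\begin{Lemma}\label{lemcheck}
For every $0<\eta<1$ there is a constant $K$ with the following property.
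Given positive integers $N$ and $d$, one can construct in polynomial time a
binary matrix with $N$ columns and at most $KN(d/N)^{1-\eta}$ rows whose
kernel contains no nonzero word of weight at most $d$.
\end{Lemma}
\begin{pf}
Put $\delta=d/N$. If $\delta\geq1/2$ we take the identity matrix, so assume
$\delta<1/2$. Recall the BCH construction. The first $\lfloor e\rfloor$
powers of $b$ distinct nonzero elements of a field of characteristic $2$
give at most $e\lceil\log_2(b+1)\rceil$ binary checks on $b$ coordinates.
No nonzero word of weight at most $e$ satisfies them.

Fix an integer $r>1/\eta$. For every $m$ there is an explicit $8$-regular
multigraph on $m^2$ vertices whose nontrivial eigenvalues have absolute
value at most $5\sqrt2$, see~\cite[Sec.~8]{HLW}. Taking a power, we get a
$\Delta$-regular multigraph whose normalized nontrivial eigenvalues have
absolute value at most $\xi=\delta^{1/r}/2$. Here $\Delta\leq\delta^{-O(1)}$
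does not depend on $m$. Put $b=\Delta^{r-1}$. If $N\leq b$ then the BCH
construction alone needs only $O(\delta N\log(1/\delta))$ rows, and we are
done.

Otherwise choose $m$ with $N\leq m^2b\leq4N$, and index $m^2b$ coordinates
by the walks with $r$ vertices. Put $\beta=2\delta^{1-1/r}$. For every
vertex and every position $l\in\{1,\ldots,r\}$ there are $b$ walks with that
vertex in that position. On these coordinates we impose the BCH checks with
$e=\beta b$. The total number of checks is
$$O(N\delta^{1-1/r}\log(1/\delta))=O(N\delta^{1-\eta}).$$

Suppose that a nonzero word of relative weight $\omega\leq\delta$ satisfies
all checks. Let $U_l$ be the set of vertices occurring in position $l$ of a
walk in its support. Each such vertex accounts for more than $\beta b$ walks
of the support. So the density of $U_l$ is at most
$\sigma=\omega/\beta\leq\delta^{1/r}/2$. The submatrix of the normalized
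adjacency matrix with rows $U_l$ and columns $U_{l+1}$ has operator norm at
most $\sigma+\xi$. Hence the proportion of walks that pass through
$U_1,\ldots,U_r$ is at most
$$\sigma(\sigma+\xi)^{r-1}\leq\sigma\delta^{1-1/r}=\omega/2.$$
All walks in the support do so, which is a contradiction. Finally we delete
all but $N$ columns.
\end{pf}

The last lemma is the minimum distance bound for Reed--Muller codes, which
is a special case of the footprint bound~\cite{GH}.

\begin{Lemma}\label{lemfoot}
A nonzero polynomial function of degree at most $D$ on $\F_2^s$ is nonzero
at no fewer than $2^{s-D}$ points.
\end{Lemma}
\begin{pf}
Reduce the polynomial modulo the relations $X_l^2=X_l$, and choose a
monomial of largest degree in the result. At least $s-D$ variables do not
occur in this monomial. Every assignment of values to them leaves a nonzero
multilinear polynomial in the remaining variables, and such a polynomial is
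nonzero at some point.
\end{pf}

\section{Bounds on the kissing number}\label{seckiss}
To make the binary vectors of Theorem~\ref{main} into shortest vectors we
adjoin the centre of the cube. This is a form of Kannan's embedding, which
is used in the same way in~\cite{BHLS}.

\begin{Corollary}\label{corkiss}
For every $p>2$ there are a constant $c>0$ and an explicit family of
lattices $\Lambda_n\subseteq\Z^n$, defined for all large $n$, such that
$$\lambda_r(\Lambda_n)=n^{1/r}\qquad\mbox{and}\qquad
\kappa_r(\Lambda_n)\geq2^{cn}$$
hold for all real $r\geq p$.
\end{Corollary}
\begin{pf}
Write $n=n_1+n_2$ with $n_2=\lceil n/4\rceil$. Take $L_{n_1}$ from
Theorem~\ref{main} with $\eps=1/10$. Let $\Lambda_n$ consist of the vectors
$$y=(2x-s\one,\ s\one+z),\qquad x\in L_{n_1},\quad s\in\Z,\quad
z\in\{0\}\times(2n\Z)^{n_2-1}.$$
Suppose that $\|y\|_p^p<n$. All entries of $y$ are then less than $n$ in
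absolute value, which forces $|s|<n$ and $z=0$. If $s$ were odd then all
$n$ entries would be odd. If $s$ were even and nonzero then
$\|y\|_p^p\geq2^pn_2\geq n$. So $s=0$. For $x\neq0$ and $n$ large we would
have $\|y\|_p^p\geq2^p\cdot\frac25n_1\geq n$. Thus $y=0$.

Every nonzero $y\in\Lambda_n$ therefore satisfies
$\|y\|_r^r\geq\|y\|_p^p\geq n$. For $x\in L_{n_1}\cap\{0,1\}^{n_1}$, $s=1$
and $z=0$ all entries of $y$ are $\pm1$, and equality holds.
\end{pf}

\section{Locally dense lattices}\label{secdense}
Theorem~\ref{main} also provides balls of small radius with many lattice
points, and their centre is explicit as well.

\begin{Corollary}\label{cordense}
Let $p>2$ and $\alpha>2^{1/p-1}$. There is an explicit family of lattices
$L_n\subseteq\Z^n$ such that the $\ell_p$ ball of radius
$\alpha\lambda_p(L_n)$ centred at $(1/2,\ldots,1/2)$ contains
$2^{\Omega(n)}$ points of $L_n$.
\end{Corollary}
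\begin{pf}
Every binary vector is at distance $n^{1/p}/2$ from the centre. Apply
Theorem~\ref{main} with $\eps$ so small that
$\alpha(1/2-\eps)^{1/p}\geq1/2$.
\end{pf}

The following classical estimate (compare~\cite{WW}) shows that the constant
$2^{1/p-1}$ cannot be lowered. Hence the constant $1/2$ in
Theorem~\ref{main} cannot be raised.

\begin{Proposition}\label{propsharp}
Let $p\geq2$ and $0<\alpha<2^{1/p-1}$. For every lattice $L$, an $\ell_p$
ball of radius $\alpha\lambda_p(L)$ contains at most
$1/(1-2^{p-1}\alpha^p)$ points of $L$.
\end{Proposition}
\begin{pf}
Let $\Omega$ be a finite probability space, and consider the operator which
sends a function $g$ on $\Omega$ to the function $g(u)-g(v)$ on
$\Omega\times\Omega$. Its norm is at most $\sqrt2$ in $L^2$ and at most $2$
in $L^\infty$. By the Riesz--Thorin theorem its norm in $L^p$ is at most
$2^{1-1/p}$.

Suppose that the ball has centre $y$ and contains $s\geq1$ lattice points.
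Let $\Omega$ be the set of these points with the uniform distribution. Apply
the estimate to each coordinate of $u-y$, and add the $p$th powers. We
obtain
$$(1-1/s)\lambda_p(L)^p\leq\mathbb E\|u-v\|_p^p
\leq2^{p-1}\mathbb E\|u-y\|_p^p\leq2^{p-1}\alpha^p\lambda_p(L)^p,$$
which gives the bound on $s$.
\end{pf}

\begin{Example}
For $p=4$ the threshold is $2^{-3/4}=0.5946\ldots$. A ball of radius
$0.59\,\lambda_4(L)$ contains at most $32$ lattice points, whatever the
dimension. A ball of radius $0.60\,\lambda_4(L)$ can contain exponentially
many.
\end{Example}

\section{Concluding remarks}\label{secend}
Our constant $c$ is very small, and we make no claim to improve the base of
the exponential in the random construction of~\cite{BHLS}. The lattices are
explicit, but their binary vectors are only counted. We do not know how to
sample them efficiently.

The case $p\leq2$ is not settled here. The series $R$ in~(\ref{eqdeg})
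converges because the contribution $w$ of a block grows faster than the
size of its support, and this fails for $p=2$. If Theorem~\ref{main} holds
for $p=2$, then the proof of Corollary~\ref{corkiss} gives lattices with
exponential Euclidean kissing number. Whether such lattices exist remains
open.

\end{document}
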